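\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\e}{\varepsilon}
\newcommand{\wF}{\widetilde F}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dive}{div}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\step}[1]{\par\smallskip\noindent{\bf Step #1:}}
\newenvironment{pfn}[1]{\par\medskip\noindent{\bf Proof of {#1}.\enspace}}{\hfill\qed\medskip}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{remark}[Theorem]{Remark}

\begin{document}

\title[Tunnelling through thin necks]{Tunnelling of Dirichlet eigenfunctions through thin necks of arbitrary algebraic shape}
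\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a three-ball inequality for harmonic functions vanishing on the boundary of an arbitrary semialgebraic open subset of $\R^N$. If the two small balls are joined by a passage of width $\e$, the H\"older exponent is $\e^C$, where $C$ depends only on $N$ and on the algebraic complexity of the set. Consequently every Dirichlet eigenfunction crosses such necks with amplitude at least $\exp(-(\lambda/\e)^C)$, without any regularity or nondegeneracy assumption. The same bound holds for the splitting of every level of a symmetric double cavity. In the plane we also prove a Harnack inequality for the $k$-th eigenfunction of an arbitrary bounded domain, which gives the optimal order $\exp(-C_k/\e)$.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

When two chambers communicate through a thin neck with Dirichlet walls, an eigenfunction concentrated in one of them leaks into the other by a very small amount. The size of this leak governs the eigenvalue splitting of double cavities \cite{BHM} and the resonance widths of Helmholtz resonators \cite{DGM}. It is much smaller than the shift of the eigenvalues caused by the neck, for which we refer to \cite{AFT2,FO}.

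Felli and Terracini \cite{FT} and Abatangelo, Felli and Terracini \cite{AFT} computed the leak for weighted eigenfunctions $u_\e$ on two half-spaces of $\R^N$ joined by a straight tube of length $1$ and radius $\e$. They assume that the limit eigenvalue is simple, that it is not an eigenvalue of the far half-space, and that the limit eigenfunction has a simple zero at the junction. By the main theorem of \cite{AFT}, in the far half-space
\begin{equation}\label{eq:AFT}
\e^{-N}e^{\sqrt{\mu_1}/\e}\,u_\e\quad\text{converges to a nonzero profile as }\e\to0^+,
\end{equation}
where $\mu_1$ is the first Dirichlet eigenvalue of the unit ball of $\R^{N-1}$.

Upper bounds of this kind follow from Agmon estimates and are robust. Lower bounds for the first eigenfunction follow from Harnack's inequality. For sign-changing eigenfunctions one has to exclude cancellations, and the known arguments use a special geometry of the neck or sign information near it \cite{AFT,BHM,DGM,FT}. The analogous question for double-well potentials is raised in \cite{FSW}, and answered there under a symmetry assumption. Quantitative unique continuation up to the boundary is available for $C^1$ domains \cite{LMNN} and for polytopes \cite{CZ}, but with constants which depend on the local geometry and degenerate with it. For a general neck, the only tool known to us is a chain of about $1/\e$ interior three-ball inequalities. This gives a H\"older exponent $e^{-C/\e}$, and hence the doubly exponential lower bound $\exp(-e^{C/\e})$.

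We show that one exponential can be removed for all eigenfunctions, in all dimensions, and for all shapes described by polynomial inequalities. A set is \emph{semialgebraic of complexity at most $D$} if it is a Boolean combination of at most $D$ sets $\{P>0\}$, with $P$ a real polynomial of degree at most $D$. The coefficients are unrestricted. Thus a fixed value of $D$ allows bent, twisted and branching tubes, thin layers, cracks, corners and cusps, degenerating simultaneously at unrelated rates. We write $B_r=B(0,r)$ and
\[
\Omega_\delta=\{x\in\Omega:\dist(x,\partial\Omega)\geq\delta\}.
\]
Our main result is the following.

\begin{Theorem}\label{t:main}
For all $N\geq2$ and $D\geq1$ there exists $C=C(N,D)$ with the following property. Let $\Omega\subset\R^N$ be an open semialgebraic set of complexity at most $D$, let $\e\in(0,\frac12]$, and let $x,y$ lie in the same connected component of $\Omega_\e\cap\overline{B_1}$. Let $u$ be bounded and harmonic in $\Omega\cap B_2$, with $\eta u\in H^1_0(\Omega)$ for all $\eta\in C^\infty_{\rm c}(B_2)$. Then
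\begin{equation}\label{eq:main}
\sup_{B(y,\e/2)}|u|\leq2\Big(\sup_{B(x,\e/2)}|u|\Big)^{\theta}\Big(\sup_{\Omega\cap B_2}|u|\Big)^{1-\theta},\qquad\theta=\e^C.
\end{equation}
\end{Theorem}

The functions in \eqref{eq:AFT} are harmonic near the tube, and they show that $\theta$ cannot exceed a multiple of $\e$. So a power of $\e$ is the correct form of the exponent, although we do not determine the best power. Without the bound on the complexity no power of $\e$ is admissible, even in the plane; see Remark \ref{r:comb}.

To state the spectral consequences, we say that $\Omega$ \emph{has no neck thinner than $\e$} if
\begin{equation}\label{eq:neck}
\Omega_\delta\text{ is nonempty and connected for every }\delta\in(0,\e].
\end{equation}

\begin{Theorem}\label{t:spec}
Let $\Omega\subset B_1\subset\R^N$ be an open semialgebraic set of complexity at most $D$ satisfying \eqref{eq:neck} with $\e\leq\frac12$. Then the following hold with $C=C(N,D)$.
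\begin{enumerate}
\item[(i)] If $f$ is a Dirichlet eigenfunction with eigenvalue at most $\lambda$, or a linear combination of such eigenfunctions, then for every $x\in\Omega_\e$
\[
\|f\|_{L^2(B(x,\e))}\geq\exp\big(-(\lambda/\e)^C\big)\|f\|_{L^2(\Omega)}.
\]
\item[(ii)] Suppose that $\Omega$ is symmetric with respect to $\{x_1=0\}$, and let $\lambda_k^{\rm e}$, $\lambda_k^{\rm o}$ be the $k$-th Dirichlet eigenvalues on even and on odd functions. Then for every $k\geq1$
\[
\lambda_k^{\rm o}-\lambda_k^{\rm e}\geq\exp\big(-(\lambda_k^{\rm o}/\e)^C\big).
\]
\end{enumerate}
\end{Theorem}

Condition \eqref{eq:neck} only fixes the scale. By Hardt's triviality theorem \cite{BCR}, applied to the distance from the boundary, a bounded semialgebraic domain retracts onto $\Omega_\delta$ for all small $\delta$. If $\{\Omega^t\}_{t>0}$ is \emph{any} semialgebraic family of domains in $B_1$, the supremum of the admissible $\e$ is therefore a positive semialgebraic function of $t$. It exceeds a power of $t$ for small $t$, and Theorem \ref{t:spec} gives bounds of the form $\exp(-(\lambda/t)^C)$.

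In the plane, for a fixed index $k$, a different method removes every assumption on the shape and gives the order in $\e$ that appears in \eqref{eq:AFT}.

\begin{Theorem}\label{t:plane}
For every $k$ there exists $C_k$ with the following property. Let $\Omega\subset\R^2$ be any bounded connected open set, let $d_\Omega=\dist(\cdot,\partial\Omega)$, and let $u$ be a Dirichlet eigenfunction with eigenvalue $\lambda_k(\Omega)$. Then, for every rectifiable path $\gamma$ in $\Omega$ from $x$ to $y$,
\[
\sup_{B(y,d_\Omega(y)/2)}|u|\leq\exp\bigg(C_k+C_k\int_\gamma\frac{ds}{d_\Omega}\bigg)\sup_{B(x,d_\Omega(x)/2)}|u|.
\]
\end{Theorem}

Cheng \cite{Cheng} bounded the vanishing order of eigenfunctions on surfaces in terms of $k$ and the genus. Nadirashvili \cite{Nad} and Nazarov, Polterovich and Sodin \cite{NPS} bounded local growth by the number of local sign changes. Courant's theorem does not control that number, since one nodal line may cross a disc many times. The new point in Theorem \ref{t:plane} is a form of Courant's argument which allows nodal domains to be cut where $u$ is small.

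The idea behind Theorem \ref{t:main} is to slide the domain along itself. If $F_s$ is a family of bi-Lipschitz self-maps of $\Omega$ which extends holomorphically in $s$, then so does $u\circ F_s$, whatever the regularity of $\partial\Omega$. This is the principle of complex scaling \cite{AC}. We construct such families moving a point $z$ of the neck with speed at least proportional to the distance from $z$ to a \emph{finite} set, however close $z$ is to $\partial\Omega$. The neck is then crossed in $O(\log(1/\e))$ steps.

The construction starts from the Lipschitz stratifications of Mostowski \cite{Mos} and Parusi\'nski \cite{Par}, in the uniform version of Halupczok and Yin \cite{HY}. The isotopies they provide need not be analytic in time, and the main work is to gain this property with uniform bounds. Trivializations analytic in the parameter, without Lipschitz bounds, are constructed in \cite{PP}; see \cite{CH} for a non-archimedean counterpart. Chains of logarithmic length are used in \cite{FY} to prove doubling inequalities for polynomials on algebraic hypersurfaces.

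Section \ref{s:iso} contains the construction of the isotopies. We prove Theorem \ref{t:main} in section \ref{s:prop} and deduce Theorem \ref{t:spec} in section \ref{s:spec}. Section \ref{s:plane}, which is independent of the others, contains the proof of Theorem \ref{t:plane}.

\section{Bi-Lipschitz isotopies holomorphic in time}\label{s:iso}

In sections \ref{s:iso}--\ref{s:spec}, $c$ and $C$ denote positive constants depending only on the dimension and on the complexity of the data. A set or a map has \emph{bounded complexity} if it is semialgebraic of complexity at most $C$; here $\C$ is identified with $\R^2$. We use freely the following consequences of the Tarski--Seidenberg theorem and of cylindrical decomposition \cite{BCR}. Bounded complexity is preserved by first-order definitions of bounded length with arbitrary real parameters, and by taking a continuous selection from a finite-valued map. A finite set of bounded complexity has at most $C$ points.

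We write $\DD_r=\{s\in\C:|s|<r\}$ and $\DD=\DD_1$.

\begin{Definition}\label{d:iso}
An \emph{analytic isotopy} of $\R^n$ is a family $F_s(x)=x+f(s,x)$, with $f:\DD\times\R^n\to\C^n$, such that
\begin{enumerate}
\item[(a)] for each $x$, the function $f(\cdot,x)$ is holomorphic, has bounded complexity, is real on $(-1,1)$, and vanishes at $s=0$;
\item[(b)] $|f(s,0)|+\Lip f(s,\cdot)\leq\frac14$ for all $s\in\DD$.
\end{enumerate}
It \emph{preserves} a set $A\subset\R^n$ if $F_s(A)=A$ for all $s\in(-1,1)$.
\end{Definition}

For real $s$, the map $F_s$ is a bi-Lipschitz homeomorphism of $\R^n$. Schwarz's lemma gives $\Lip f(s,\cdot)\leq|s|/4$. It also shows that a family defined on $\DD_c$ and satisfying (b) with $C$ in place of $\frac14$ becomes an analytic isotopy when $s$ is replaced by $c's$. The goal of this section is the following statement.

\begin{Proposition}\label{p:iso}
Let $A_1,\dots,A_D\subset\overline{B_D}\subset\R^n$ be compact semialgebraic sets of complexity at most $D$, with $\dim A_1\leq1$. There is a nonempty set $E\subset\R^n$ of at most $C$ points such that, for every $z\in A_1$, some analytic isotopy $F$ preserves all the $A_i$ and satisfies
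\begin{equation}\label{eq:speed}
\tau\cdot(F_s(z)-z)=rs\quad\text{for }s\in(-1,1),
\end{equation}
with a vector $\tau\in\R^n$, $|\tau|\leq1$, and a number $r\geq c\dist(z,E)$.
\end{Proposition}

Estimates will be proved for real $s$ and transferred to complex $s$ by a known inequality of Bernstein type; compare \cite{RY}.

\begin{Lemma}\label{l:bern}
If $f$ is holomorphic on the polydisc $\DD_r^m$ and has bounded complexity, then
$\sup_{\DD_{r/2}^m}|f|\leq C\sup_{(-r,r)^m}|f|$.
\end{Lemma}
\begin{proof}
Scaling and treating one variable at a time, we may assume that $m=r=1$ and that $f=\sum a_js^j$ is not constant. Then $f$ is $p$-valent with $p\leq C$. We normalize it by $\max_{j\leq p}|a_j|=1$. Cartwright's theorem \cite[Chapter 2]{Hay} states that $|f(s)|\leq C_p(1-|s|)^{-2p}$. Hence these functions are uniformly bounded on $\DD_{1/2}$ and form a normal family. No limit of the family vanishes identically, so $\sup_{(-1,1)}|f|\geq c$.
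\end{proof}

\subsection{Flows on a Lipschitz stratification}

The next statement is \cite[Theorem 1.3.5]{HY}, with condition (3) of \cite[Definition 1.3.3]{HY} for $c=2$, applied to the family of all compact $d$-dimensional sets of given complexity. We record it only for chains of nearest points. The distance from the empty set is $+\infty$.

\begin{Theorem}[\cite{HY}]\label{t:HY}
Let $K\subset\R^\nu$ be compact, of bounded complexity and of dimension $d\geq1$. There are compact sets $\emptyset=K^{-1}\subset K^0\subset\dots\subset K^d=K$ of bounded complexity, with each $K^j\setminus K^{j-1}$ empty or a $j$-dimensional $C^1$ submanifold, such that the following holds. Set
\[
Y=K^{d-1},\qquad S=K\setminus Y,\qquad\rho=\dist(\cdot,Y).
\]
For $a\in K^j\setminus K^{j-1}$, let $T_a$ be the tangent space of this manifold at $a$ and $P_a$ the orthogonal projection onto $T_a$. Given $x\in S$, let $e_0=d$, let $e_1>\dots>e_l$ be the indices $e<d$ with $\dist(x,K^e)<\dist(x,K^{e-1})$, and let $a_i$ be a point of $K^{e_i}$ nearest to $x$. Then, for all $y\in S$ with $|x-y|\leq\rho(x)$,
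\begin{align}
\label{eq:m1}\|(1-P_x)P_{a_1}\cdots P_{a_i}\|&\leq\frac{C|x-a_1|}{\dist(x,K^{e_i-1})},&&1\leq i\leq l,\\
\label{eq:m2}\|(P_x-P_y)P_{a_1}\cdots P_{a_i}\|&\leq\frac{C|x-y|}{\dist(x,K^{e_i-1})},&&0\leq i\leq l.
\end{align}
\end{Theorem}

For $i=0$, \eqref{eq:m2} reads
\begin{equation}\label{eq:gauss}
\|P_x-P_y\|\leq C|x-y|/\rho(x).
\end{equation}
In particular $Y\neq\emptyset$, since a compact manifold of positive dimension cannot have a constant tangent space. Hence $|x-a_1|=\rho(x)$.

\begin{Lemma}\label{l:sheet}
Let $z\in S$ and let $\pi$ be an orthogonal projection onto a $d$-plane with $\|(\pi|_{T_z})^{-1}\|\leq\kappa$. There is a $C^1$ map $\sigma$ into $S$, defined on the ball of radius $c_\kappa\rho(z)$ about $\pi z$ in that plane, such that $\pi\circ\sigma=\id$, $\sigma(\pi z)=z$ and $\|d\sigma\|\leq2\kappa$. Its image contains every path in $S$ which starts at $z$ and has length less than $c_\kappa\rho(z)$.
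\end{Lemma}
\begin{proof}
Let $c_\kappa$ be small. Then $S$ is relatively closed in $B(z,4\kappa c_\kappa\rho(z))$, and by \eqref{eq:gauss} the map $\pi|_S$ is there a local diffeomorphism whose inverse differential has norm at most $2\kappa$. So the segments from $\pi z$ of length less than $c_\kappa\rho(z)$ have unique lifts starting at $z$, which depend continuously on the endpoint. These lifts define $\sigma$. The last assertion follows from uniqueness of lifts.
\end{proof}

The next lemma is Mostowski's extension argument \cite{Mos,Par}. We include the proof to keep track of the constants.

\begin{Lemma}\label{l:flow}
Let $v_s$ be $L$-Lipschitz vector fields on $\R^\nu$, depending continuously on $s$ in an interval containing $0$, whose flow maps each of $K^0,\dots,K^{d-1}$ onto itself. Then the fields $x\mapsto P_xv_s(x)$ generate a flow $H_s$ of homeomorphisms of $K$, with $H_0=\id$. It agrees on $Y$ with the flow of $v_s$, and
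\begin{equation}\label{eq:flow}
\Lip(H_t\circ H_s^{-1}-\id)\leq e^{CL|t-s|}-1 .
\end{equation}
\end{Lemma}
\begin{proof}
Write $v=v_s$. By assumption $P_av(a)=v(a)$ on $Y$. For $x\in S$ we thus have
\[
v(x)=\big(v(x)-v(a_1)\big)+\sum_{i=1}^{l-1}P_{a_1}\cdots P_{a_i}\big(v(a_i)-v(a_{i+1})\big)+P_{a_1}\cdots P_{a_l}v(a_l).
\]
Moreover $|a_i-a_{i+1}|\leq2\dist(x,K^{e_i-1})$ and $K^{e_l-1}=\emptyset$. Hence \eqref{eq:m1} and \eqref{eq:m2} yield
\[
|(1-P_x)v(x)|\leq CL\rho(x),\qquad|(P_x-P_y)v(x)|\leq CL|x-y|,
\]
the latter for $y\in K$ with $|x-y|<\rho(x)$. We use the first bound when $|x-y|\geq\max\{\rho(x),\rho(y)\}$ and the second otherwise, and find that $x\mapsto P_xv(x)$ is $CL$-Lipschitz on $K$.

This field is tangent to $S$, so trajectories in $S$ exist locally. Gronwall's inequality, applied to pairs of trajectories in $K$, gives uniqueness and keeps trajectories in $S$ away from $Y$. They are therefore defined on the whole interval, from any initial time, and Gronwall's inequality gives \eqref{eq:flow}.
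\end{proof}

We call the flows $H_s$ of Lemma \ref{l:flow} \emph{admissible}.

\begin{remark}\label{r:path}
Every $C^1$ path $z:[0,1]\to S$ with $|\dot z|\leq L\rho(z)$ is a trajectory of an admissible flow with constant $L$, all of whose trajectories have speed at most $L\rho$. Indeed one can take $v_t(y)=\rho(y)\dot z(t)/\rho(z(t))$, which vanishes on $Y$.
\end{remark}

The following device forces admissible flows to preserve prescribed subsets. We always regard $\R^m$ as the span of the first $m$ coordinate vectors of $\R^\nu$.

\begin{Lemma}\label{l:mark}
Let $M_1,\dots,M_q\subset\R^m$ be compact semialgebraic sets whose union $M$ has dimension $d\geq1$, and let $Z_i=M_i\cap\overline{M\setminus M_i}$. Let $\nu=m+2q$, denote the additional coordinate vectors by ${\bf b}_i,{\bf b}_i'$, and set
\[
K=M\cup\bigcup_{i=1}^q\big((Z_i+[0,1]{\bf b}_i)\cup(Z_i+[0,1]{\bf b}'_i)\big)\subset\R^\nu .
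\]
Then $\dim K=d$, and every admissible flow on $K$ maps each $M_i$ onto itself.
\end{Lemma}
\begin{proof}
The set $Z_i$ lies in the frontier of $M\setminus M_i$, so $\dim Z_i<d$ and $\dim K=d$. By \eqref{eq:flow}, after subdividing time we may assume that $H_s-\id$ and $H_s^{-1}-\id$ have Lipschitz constants less than $1$.

Let $p\in Z_i$. The points $H_s(p+t{\bf b}_i)$ tend to $H_s(p)$ as $t\to0^+$, and their ${\bf b}_i$-coordinates differ from that of $H_s(p)$. All points of $K$ with nonzero ${\bf b}_i$-coordinate lie in the closed set $Z_i+[0,1]{\bf b}_i$, so $H_s(p)$ lies in it too. The same holds for ${\bf b}_i'$, whence $H_s(p)\in Z_i$. Arguing likewise with $H_s^{-1}$ we get $H_s(Z_i)=Z_i$.

The relative boundary of $M$ in $K$ is the invariant set $\bigcup_iZ_i$. As trajectories are connected, $M$ is invariant. Then $M_i$ is invariant, since its relative boundary in $M$ is $Z_i$.
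\end{proof}

\subsection{Construction of the isotopy}

\begin{pfn}{Proposition \ref{p:iso}}
Let $X=\bigcup_iA_i$ and $d=\dim X$. We argue by induction on $d$, for all $n$ and $D$ at once. If $d=0$, we take $E=A_1\cup\{0\}$ and $F_s=\id$. Let $d\geq1$.

\step1 \emph{an auxiliary set.} Let $I\subset\{1,\dots,n\}$ have $d$ elements, and let $j\in\{1,\dots,n\}\setminus I$. The projection of $X$ to the coordinates $(x_I,x_j)$ has dimension at most $d$. Hence some nonzero squarefree real polynomial $Q_{I,j}(x_I,x_j)$ of bounded degree vanishes on $X$. Whenever $Q_{I,j}$ involves $x_j$, let $R_{I,j}(x_I)$ be the resultant of $Q_{I,j}$ and $\partial_{x_j}Q_{I,j}$ with respect to $x_j$. It is a nonzero polynomial. At each $x_I\in\C^d$ where it does not vanish, $Q_{I,j}(x_I,\cdot)$ has full degree and simple roots.

We multiply $R=R_{I,j}$ by a small positive constant so that, as a function on $\overline{B_D}\subset\R^n$, it is $1$-Lipschitz and bounded by $1$. Its graph $\Gamma=\Gamma_{I,j}=\{(x,R(x)):x\in X\}\subset\R^{n+1}$ then satisfies
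\begin{equation}\label{eq:gap}
\tfrac12|R(x)|\leq\dist(x,\Gamma)\leq|R(x)|\quad\text{for }x\in X.
\end{equation}
Let $K\subset\R^\nu$ be the set given by Lemma \ref{l:mark} for the list of all the $A_i$ and $\Gamma_{I,j}$. It has bounded complexity and lies in $B_C$. We stratify it by Theorem \ref{t:HY}. By Lemma \ref{l:mark}, \eqref{eq:flow} and \eqref{eq:gap}, every admissible flow satisfies
\begin{equation}\label{eq:R}
|R(H_s(x))|\leq2e^{CL|s|}|R(x)|\quad\text{for }x\in X .
\end{equation}
By Lemma \ref{l:mark} and Remark \ref{r:path},
\begin{equation}\label{eq:comp}
\text{a connected component of $S$ which meets $A_i$ is contained in $A_i$.}
\end{equation}

\step2 \emph{an isotopy $\wF$ of $\R^\nu$ preserving $K^0,\dots,K^{d-1}$.} Suppose that $d\geq2$. Then $A_1\subset Y$ by \eqref{eq:comp}. We apply the inductive hypothesis in $\R^\nu$ to $A_1,K^0,\dots,K^{d-1}$. Let $E$ be the projection to $\R^n$ of the resulting finite set, and let $\wF$ be the isotopy associated with $z$. Since $\wF_s(z)\in\R^n$ for real $s$, it satisfies \eqref{eq:speed} with $\tau$ replaced by its projection to $\R^n$, and $r\geq c\dist(z,E)$.

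If $d=1$, the set $Y$ is finite and we let $E$ be its projection to $\R^n$. For $z\in Y$ the trivial isotopy proves the proposition. For $z\in A_1\cap S$ we take a unit vector $\tau\in T_z\subset\R^n$ and set $\wF_s(y)=y+cs\rho(y)\tau$.

In both cases, for real $|s|\leq\frac12$, the family $\wF_s$ is the flow of the fields $v_s=(\partial_s\wF_s)\circ\wF_s^{-1}$, which are $C$-Lipschitz by Cauchy's estimates. Let $H_s$ be the associated admissible flow. The map $H_s-\wF_s$ vanishes on $Y$ and is $C|s|$-Lipschitz on $K$, and $H_s$ changes the directions of secants by at most $C|s|$. Hence, for $x\in S$ and real $|s|\leq c$,
\begin{equation}\label{eq:H}
|H_s(x)-\wF_s(x)|\leq C|s|\rho(x),\qquad\tfrac12\leq\frac{\rho(H_s(x))}{\rho(x)}\leq2,\qquad\|P_{H_s(x)}-P_x\|\leq C|s| .
\end{equation}

\step3 \emph{complexification of the sheets of $S$.} Fix $x\in X\cap S$ and write $\rho_0=\rho(x)$. By \eqref{eq:comp}, $T_x\subset\R^n$. Choosing the largest Pl\"ucker coordinate of $T_x$, we find $I$ such that the projection $\pi:y\mapsto y_I$ satisfies $\|(\pi|_{T_x})^{-1}\|\leq C$. By \eqref{eq:H}, Lemma \ref{l:sheet} applies to $\pi$ at $H_s(x)$ and gives a section $\sigma_s$. For $(s,\xi)\in(-c,c)^{1+d}$ we set
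\[
\Sigma(s,\xi)=\sigma_s\big(\pi\wF_s(x)+\rho_0\xi\big)\in X\cap S .
\]
This point is the end of the lift of a segment, so it depends continuously on $(s,\xi)$. The lift is a path in $S$ starting at $H_s(x)$, parametrized on $[0,1]$, with speed at most $C(|s|+|\xi|)\rho_0$. We claim that $\Sigma$ extends to a holomorphic map $\DD_c^{1+d}\to\C^n$ of bounded complexity with
\begin{equation}\label{eq:Sigma}
|\Sigma(s,\xi)-\wF_s(x)|\leq C\rho_0 .
\end{equation}

Let $j\in\{1,\dots,n\}\setminus I$. Since $\pi(X)$ has interior points, $Q_{I,j}$ involves $x_j$. The function
\[
g(s,\xi)=R_{I,j}\big(\pi\wF_s(x)+\rho_0\xi\big)
\]
is holomorphic on $\DD\times\C^d$ and has bounded complexity. For real $(s,\xi)$ it equals $R_{I,j}(\Sigma(s,\xi))$. The point $\Sigma(s,\xi)$ is reached from $x$ by $H_s$ followed by a flow as in Remark \ref{r:path}. So \eqref{eq:R} gives $|g|\leq C|g(0,0)|$ on $(-c,c)^{1+d}$. In particular $g(0,0)\neq0$, because $R_{I,j}\not\equiv0$. By Lemma \ref{l:bern} the same bound holds on a complex polydisc, and by Cauchy's estimates $g$ has no zeros on a smaller polydisc $\DD_c^{1+d}$.

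On this polydisc the roots of $Q_{I,j}(\pi\wF_s(x)+\rho_0\xi,\cdot)$ are holomorphic functions of bounded complexity, distinct at every point. The $j$-th coordinate of $\Sigma$ is continuous, so it coincides with one of them on the real cube. This gives the extension. Estimate \eqref{eq:Sigma} holds on the real cube by \eqref{eq:H}, and on a complex polydisc by Lemma \ref{l:bern}.

\step4 \emph{correction of $\wF$.} The holomorphic map
\[
(s,\xi)\mapsto\rho_0^{-1}P_x\big(\Sigma(s,\xi)-\wF_s(x)\big)\in T_x\otimes\C
\]
is bounded by $C$ and vanishes at the origin. Its $\xi$-derivative there is $(\pi|_{T_x})^{-1}$, whose inverse has norm at most $1$. By Cauchy's estimates and the implicit function theorem, for $s\in\DD_c$ it has a unique zero $\xi(s)$ in a fixed small ball. The function $\xi(s)$ is holomorphic, has bounded complexity, is real for real $s$, and satisfies $|\xi(s)|\leq C|s|$. We define
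\[
G_s(x)=\Sigma(s,\xi(s))\quad\text{for }x\in X\cap S,\qquad G_s(x)=\wF_s(x)\quad\text{for }x\in X\cap Y.
\]
In the second case $G_s(x)=H_s(x)\in X$ for real $s$, so $G_s(x)\in\C^n$ for all $s$. We have $G_0=\id$ and, by \eqref{eq:Sigma} and Schwarz's lemma,
\begin{equation}\label{eq:G}
P_x\big(G_s(x)-\wF_s(x)\big)=0,\qquad|G_s(x)-\wF_s(x)|\leq C|s|\rho(x)\qquad\text{for }x\in X.
\end{equation}
For real $s$ and $x\in X\cap S$, the point $G_s(x)$ is joined to $H_s(x)$ by a $C^1$ path $[0,1]\to S$ of speed at most $C|s|\rho(x)$.

\step5 we claim that
\begin{equation}\label{eq:GLip}
|G_s(x)-G_s(y)|\leq C|x-y|\quad\text{for all }x,y\in X\text{ and }s\in\DD_c.
\end{equation}
By Lemma \ref{l:bern} it suffices to treat small real $s$. Let $\delta=|x-y|$ and assume $\rho(x)\geq\rho(y)$. If $\delta\geq\rho(x)/2$, the claim follows from \eqref{eq:G}.

Otherwise $x,y\in S$ and $\rho(y)\geq\rho(x)/2$, but the two points may lie on different sheets. By Remark \ref{r:path}, the path from $H_s(x)$ to $G_s(x)$ is a trajectory of an admissible flow with $L\leq C|s|$. Let $p$ be the image of $H_s(y)$ under this flow at time $1$. By \eqref{eq:flow},
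\[
|p-G_s(x)|\leq C\delta .
\]
Moreover $p$ is joined to $H_s(y)$, and hence to $G_s(y)$, by a path in $S$ of length at most $C|s|\rho(y)$. By \eqref{eq:gauss} and \eqref{eq:H}, $\|P_{G_s(y)}-P_y\|\leq C|s|$. Lemma \ref{l:sheet}, applied at $G_s(y)$ with $\pi=P_y$, therefore gives $|p-G_s(y)|\leq C|P_y(p-G_s(y))|$. By \eqref{eq:G},
\[
P_y\big(p-G_s(y)\big)=P_y\big(p-G_s(x)\big)+(P_y-P_x)\big(G_s(x)-\wF_s(x)\big)+P_y\big(\wF_s(x)-\wF_s(y)\big).
\]
Each term has norm at most $C\delta$, the middle one by \eqref{eq:gauss} and \eqref{eq:G}. This proves \eqref{eq:GLip}.

\step6 \emph{conclusion.} We extend $G_s-\id$ from $X$ to $\R^n$ by Whitney's operator of order zero \cite[Chapter VI]{Stein}. This operator multiplies Lipschitz constants by at most $C$. The value of the extension at a given point is a convex combination of at most $C$ values on $X$, with points and weights independent of $s$. By \eqref{eq:G} and \eqref{eq:GLip}, after replacing $s$ by $cs$ we obtain an analytic isotopy $F$ of $\R^n$.

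Let $s$ be real. On $X\cap Y$ the map $F_s$ agrees with $H_{cs}$, so it maps $A_i\cap Y$ onto itself. By \eqref{eq:comp}, the rest of $A_i$ is a union of components $W$ of $S$, and $F_s(W)\subset W$ by construction. The image $F_s(W)$ is open in $W$ by invariance of domain. It is closed in $W$ because $\overline W$ is compact and $F_s(\overline W\setminus W)\subset Y$. Hence $F_s(W)=W$, and $F$ preserves $A_i$.

Finally, \eqref{eq:speed} is inherited from $\wF$. For $d\geq2$ this is because $z\in Y$, and for $d=1$ it follows from the first identity in \eqref{eq:G}.
\end{pfn}

\section{Propagation of smallness along a neck}\label{s:prop}

We use the classical interior estimate (see \cite{ARRV}): if $u$ is harmonic and $|u|\leq1$ in $B(z,\e)$, then
\begin{equation}\label{eq:3b}
\sup_{B(z,3\e/4)}|u|\leq C\Big(\sup_{B(z,\e/16)}|u|\Big)^{c}.
\end{equation}

\begin{pfn}{Theorem \ref{t:main}}
We may assume that $x\neq y$ and $\sup_{\Omega\cap B_2}|u|=1$.

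\step1 \emph{choice of a path.} The set $\Omega_\e\cap\overline{B_1}$ has bounded complexity. Hence it contains a simple arc $\gamma$ of bounded complexity from $x$ to $y$, and the length of $\gamma$ in any ball of radius $t$ is at most $Ct$ by the Cauchy--Crofton formula; see \cite{BCR,YC}. We parametrize $\gamma$ by arc length on $[0,\ell]$. Let $E$ be given by Proposition \ref{p:iso} for $A_1=\gamma$ and $A_2=\overline{B_2}\setminus\Omega$, and put $w(t)=\e+\dist(\gamma(t),E)$. Summing over dyadic annuli about the points of $E$, we obtain
\begin{equation}\label{eq:log}
\int_0^\ell\frac{dt}{w(t)}\leq C\log\frac1\e .
\end{equation}

\step2 let $z\in\gamma$ and let $F_s=\id+f(s,\cdot)$ be the isotopy associated with $z$. We claim that, for some $s_0\geq c$, the map
\[
s\mapsto h(s)=(u\circ F_s)|_{B(z,\e/4)}\in L^2(B(z,\e/4))
\]
extends holomorphically to $\DD_{s_0}$, with $\|h(s)\|\leq C$.

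Fix $\chi\in C_{\rm c}^\infty(B_{7/4})$ with $0\leq\chi\leq1$ and $\chi=1$ on $B_{3/2}$, and set $\Phi_s(p)=p+f(\chi(p)s,p)$. By Definition \ref{d:iso} and Cauchy's estimates, $\Lip(\Phi_s-\id)\leq C|s|$ for $|s|\leq\frac12$. Expanding in powers of $s$, we see that the Jacobian matrix $J_s$ of $\Phi_s$ is a holomorphic $L^\infty$-valued function of $s$. Hence so is
\[
a_s=(\det J_s)\,J_s^{-1}(J_s^{-1})^{T}
\]
on a disc $\DD_{s_0}$, where we may assume $\|a_s-1\|_\infty\leq\frac12$.

Let $O=\Omega\cap B_{15/8}$. Caccioppoli's inequality gives $\|\nabla u\|_{L^2(O)}\leq C$. By a Neumann series in $H^1_0(O)$, the problem
\begin{equation}\label{eq:scaled}
\dive(a_s\nabla u_s)=0\ \text{ in }O,\qquad u_s-u\in H^1_0(O),
\end{equation}
has a unique solution, which is holomorphic in $s\in\DD_{s_0}$ and satisfies $\|\nabla(u_s-u)\|_{L^2(O)}\leq C$. Poincar\'e's inequality in $B_2$ gives $\|u_s\|_{L^2(O)}\leq C$.

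For real $s$, the map $\Phi_s$ is a bi-Lipschitz homeomorphism of $\R^N$, equal to the identity outside $B_{7/4}$. Since every $F_{s'}$ with $s'$ real preserves $A_2$, we have $\Phi_s(p)\in\Omega$ if and only if $p\in\Omega$. Thus $\Phi_s(O)=O$. If $\eta\in C_{\rm c}^\infty(B_{15/8})$ equals $1$ on $B_{7/4}$, then
\[
u\circ\Phi_s-u=(\eta u)\circ\Phi_s-\eta u\in H^1_0(O).
\]
A change of variables shows that $u\circ\Phi_s$ solves \eqref{eq:scaled}, so $u_s=u\circ\Phi_s$. As $\Phi_s=F_s$ on $B(z,\e/4)$, the claim follows.

\step3 let $\mu(t)$ be the supremum of $|u|$ over the balls $B(\gamma(t'),\e/2)$ with $0\leq t'\leq\min\{t,\ell\}$. We claim that, for some $\alpha=\alpha(N,D)\in(0,1)$ and all $t\in[0,\ell]$,
\begin{equation}\label{eq:onestep}
\mu\big(t+cw(t)\big)\leq C\e^{-N/2}\mu(t)^\alpha .
\end{equation}
Let $z=\gamma(t)$. Estimate \eqref{eq:3b} bounds $\mu(t+\e/4)$, so we may assume $\dist(z,E)\geq\e$. By \eqref{eq:speed}, $s\mapsto F_s(z)$ is a continuous injection into the arc $\gamma$, hence it is monotone along $\gamma$. Reversing time if necessary, we assume that it moves forward. As $s$ runs through $[0,s_0/2]$, it advances by at least $rs_0/2\geq cw(t)$. By Definition \ref{d:iso}(b), for real $s$,
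\[
B\big(F_s(z),\tfrac{3\e}{16}\big)\subset F_s\big(B(z,\tfrac\e4)\big)\subset B\big(F_s(z),\tfrac{5\e}{16}\big).
\]
The second inclusion gives $\|h(s)\|\leq C\mu(t)$ for $s\in[-s_0/2,0]$. Since $\log\|h\|$ is subharmonic, Step 2 and the two-constants theorem give $\|h(s)\|\leq C\mu(t)^c$ for $s\in[0,s_0/2]$. By the first inclusion and the mean value property, $|u|\leq C\e^{-N/2}\mu(t)^c$ on $B(F_s(z),\e/16)$ for these $s$. Now \eqref{eq:3b} yields \eqref{eq:onestep}.

\step4 \emph{iteration.} Let $t_0=0$ and $t_{j+1}=t_j+cw(t_j)$ as long as $t_j<\ell$. Since $w$ is $1$-Lipschitz, each complete step contributes at least a fixed amount to the integral in \eqref{eq:log}. So the process stops after $m\leq C\log(1/\e)$ steps, and \eqref{eq:onestep} gives
\[
\mu(\ell)\leq A\,\mu(0)^{\alpha^m},\qquad A=(C\e^{-N/2})^{1/(1-\alpha)}\geq2 .
\]
Let $b=1/\log_2A\leq1$. Since $\mu(\ell)\leq1$, we get $\mu(\ell)\leq\mu(\ell)^b\leq2\mu(0)^{b\alpha^m}$. As $b\alpha^m\geq\e^C$ and $\mu(0)\leq1$, this proves \eqref{eq:main}.
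\end{pfn}

\begin{remark}\label{r:comb}
Theorem \ref{t:main} fails without the bound on the complexity. Let $1/\e$ be a large integer, and consider the comb
\[
\Omega=\big((-2,2)\times(-\e,2)\big)\setminus\bigcup_{0\leq j<2/\e}\{j\e\}\times[\e,2),\qquad x=(-\tfrac12,0),\quad y=(\tfrac34,0).
\]
We call \emph{windows} the left side of the rectangle and the top sides of the teeth; they lie outside $B_2$. Let $\omega\in H^1(\Omega)$ be harmonic, equal to $1$ on the left window and to $0$ on the others, with Neumann conditions elsewhere. By the maximum principle $\omega\geq\max\{0,-x_1/2\}$.

Let $\mathcal E(t)$ be the energy of $\omega$ in $\{x_1>t\}$, so that $\mathcal E(0)\leq C$. Integration along vertical lines gives $\int_{\{x_1>t,\,x_2<2\e\}}\omega^2\leq C\e\mathcal E(t)$ for $t\geq0$. Let $t$ and $L$ be multiples of $\e$. Caccioppoli's inequality, with a cut-off which is constant in each tooth above the height $2\e$, gives $\mathcal E(t+L)\leq C\e L^{-2}\mathcal E(t)$. Iterating with $L$ of order $\sqrt\e$, we get $\inf_{B(y,\e/2)}\omega\leq Ce^{-c/\sqrt\e}$.

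The linear map from the constant values on the windows to the fluxes through them has only the constants in its kernel, so it is onto the vectors with zero sum. Hence an arbitrarily small change of these values gives a function $\omega'$ with rational fluxes. A suitable harmonic conjugate $\psi$ of $\omega'$ is then a rational constant on each Neumann arc. For $n$ a multiple of the common denominator, $u_n=\operatorname{Im}e^{-\pi n(\omega'+i\psi)}$ vanishes on $\partial\Omega\cap B_2$, and $(\pi n)^{-1}\log\sup_V|u_n|\to-\inf_V\omega'$ for every open $V\subset\Omega$.

If \eqref{eq:main} holds for all these functions, letting $n\to\infty$ and then $\omega'\to\omega$ gives $\theta\inf_{B(x,\e/2)}\omega\leq\inf_{B(y,\e/2)}\omega$. Thus $\theta\leq Ce^{-c/\sqrt\e}$, with absolute constants.
\end{remark}

\section{Lower bounds for eigenfunctions and for the splitting}\label{s:spec}

We pass from eigenfunctions to harmonic functions by adding a variable, as in \cite{JL}, and we use a standard form of stability for the Cauchy problem.

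\begin{Lemma}\label{l:cauchy}
Let $0\leq\kappa\leq1$, and let $w\in H^1(B_1)$ vanish on a half of the ball $B_1\subset\R^n$. If $\|w\|_{L^2(B_1)}\leq1$ and $\|(\Delta+\kappa)w\|_{H^{-1}(B_1)}\leq\delta$, then $\|w\|_{L^2(B_{1/2})}\leq C\delta^c$.
\end{Lemma}
\begin{proof}
We may assume $\delta\leq1$. Since $\lambda_1(B_1)>2$, we can write $w=h+w_0$ with $(\Delta+\kappa)h=0$ and $\|w_0\|_{H_0^1(B_1)}\leq C\delta$. The $L^2$ norm of $h$ is at most $C$ on $B_1$ and at most $C\delta$ on a half-ball. Interior propagation of smallness \cite{ARRV} gives $\|h\|_{L^2(B_{1/2})}\leq C\delta^c$.
\end{proof}

\begin{pfn}{Theorem \ref{t:spec}}
(i) Let $f=\sum_{\lambda_j\leq\lambda}b_j\varphi_j$, with $\varphi_j$ orthonormal eigenfunctions and $\sum b_j^2=1$. Put $\Lambda=\lambda/\e$. Since $\lambda\geq\lambda_1(B_1)>2$, constants can be absorbed into powers of $\Lambda$. The function
\[
U(p,t)=\sum_jb_j\frac{\sinh(\sqrt{\lambda_j}\,t)}{\sqrt{\lambda_j}}\,\varphi_j(p)
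\]
is harmonic in $\Omega\times\R$ and vanishes on the boundary. The Dirichlet heat kernel at time $1/\lambda$ is dominated by the free one, so $\sum_{\lambda_j\leq\lambda}\varphi_j^2\leq C\lambda^{N/2}$. Therefore
\begin{equation}\label{eq:U}
|U(p,t)|\leq C\lambda^{N/4}|t|e^{\sqrt\lambda|t|},\qquad\|U(\cdot,t)\|_{L^2(\Omega)}\geq|t| .
\end{equation}
The set $\partial\Omega$ has bounded complexity and dimension less than $N$, so $|\Omega\setminus\Omega_\delta|\leq C\delta$; see \cite[Chapter 5]{YC}. Choose $\delta=\min\{\e,c\lambda^{-N/2}\}$. By \eqref{eq:U}, at least half of the integral of $U(\cdot,1/\lambda)^2$ comes from $\Omega_\delta$. Hence $|U(y,1/\lambda)|\geq c/\lambda$ for some $y\in\Omega_\delta$.

By \eqref{eq:neck}, the points $(x,0)$ and $(y,1/\lambda)$ are connected in $(\Omega\times\R)_\delta\cap B_2$. We apply Theorem \ref{t:main} in $\R^{N+1}$ to $U(2\,\cdot)$, with $\delta/4$ in place of $\e$. Together with \eqref{eq:U}, it gives
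\begin{equation}\label{eq:Ulow}
\sup_{B((x,0),\delta/4)}|U|\geq\exp(-\Lambda^C).
\end{equation}
On the other hand, the Laplacian of $w=U{\bf 1}_{\{t>0\}}$ is the measure with density $f$ on $\{t=0\}$. Its $H^{-1}$ norm on $B((x,0),\delta)$ is at most $C\|f\|_{L^2(B(x,\e))}$. We apply Lemma \ref{l:cauchy} after rescaling, and use \eqref{eq:U}, the oddness of $U$ in $t$ and the mean value property. This bounds the left-hand side of \eqref{eq:Ulow} by $e^{C\Lambda}\|f\|^c_{L^2(B(x,\e))}$, and (i) follows.

\smallskip\noindent
(ii) Let $\lambda=\lambda_k^{\rm o}$, $\Lambda=\lambda/\e$ and $\beta=\lambda_k^{\rm o}-\lambda_k^{\rm e}$. Choose a normalized combination $f=\sum b_j\varphi_j$ of the first $k$ odd eigenfunctions such that the even function $g=f\operatorname{sign}x_1\in H^1_0(\Omega)$ is orthogonal to the first $k-1$ even eigenfunctions. Let $\Pi$ be the orthogonal projection onto the even functions orthogonal to these eigenfunctions. The form
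\[
q(\phi,\psi)=\int_\Omega(\nabla\phi\cdot\nabla\psi-\lambda_k^{\rm e}\phi\psi)
\]
is nonnegative on the range of $\Pi$, and $0\leq q(g,g)=q(f,f)\leq\beta$. By Schwarz's inequality,
\begin{equation}\label{eq:CS}
|q(g,\psi)|=|q(g,\Pi\psi)|\leq q(g,g)^{1/2}\|\nabla\psi\|_{L^2}\quad\text{for all }\psi\in H^1_0(\Omega).
\end{equation}
Moreover $\|(\Delta+\lambda)f\|^2_{L^2}\leq\lambda\sum b_j^2(\lambda-\lambda_j^{\rm o})=\lambda(\beta-q(f,f))\leq\lambda\beta$, and $\beta\leq\lambda$. So $w=(f+g)/2$, which vanishes for $x_1<0$, satisfies $\|(\Delta+\lambda_k^{\rm e})w\|_{H^{-1}(\Omega)}\leq C\sqrt{\lambda\beta}$.

The set $\Omega_\e$ is connected and symmetric, so it contains a point $x$ with $x_1=0$. Let $r=\e/\lambda$. Lemma \ref{l:cauchy}, rescaled to $B(x,r)$, gives $\|f\|_{L^2(B(x,r/2))}\leq\Lambda^C\beta^c$. By (i), with $r/2$ in place of $\e$, the same norm is at least $\exp(-\Lambda^C)$.
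\end{pfn}

\section{Arbitrary planar domains}\label{s:plane}

In this section $C$ is an absolute constant, while $c_k$ and $C_k$ depend only on $k$. Theorem \ref{t:plane} follows from a doubling estimate which does not involve the geometry of the domain.

\begin{Proposition}\label{p:doub}
Let $\Omega$ and $u$ be as in Theorem \ref{t:plane}, and let $\lambda=\lambda_k(\Omega)$. If $B(z,r)\subset\Omega$ and $\lambda r^2\leq1$, then $\sup_{B(z,r/2)}|u|\leq C_k\sup_{B(z,r/4)}|u|$.
\end{Proposition}

\begin{proof}
We rescale so that $B(z,r)=\DD$, and start from the quasiconformal reduction used in \cite{NPS}. The function $\phi=\cos(\sqrt\lambda\,x_1)$ solves the same equation as $u$, and $\frac12\leq\phi\leq1$ in $\DD$. Hence $U=u/\phi$ solves $\dive(\phi^2\nabla U)=0$. We may assume that $U$ is not constant. Define $V$ by $\nabla V=\phi^2(-\partial_2U,\partial_1U)$ and $V(0)=0$. Then $f=U+iV$ is $4$-quasiregular. By Sto\"\i low's factorization \cite{AIM}, $f=h\circ\omega$, with $h$ holomorphic in $\DD$ and $\omega$ a $4$-quasiconformal homeomorphism of $\DD$ fixing $0$.

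\step1 we claim that no branch of $\log f$ maps a subdomain of $\DD$ homeomorphically onto a disc of radius $C_k$.

Suppose that one does. Let $m=2k+1$, and let $L\geq2$ be large in terms of $k$. After multiplying $u$ by a constant, a translate of $\log f$ provides $4$-quasiconformal coordinates $(\xi,\eta)\in(-1,L+2)\times(-1,m\pi+1)$ on a part of $\DD$, in which
\[
U=e^\xi\sin\eta,\qquad V=-e^\xi\cos\eta .
\]
These coordinates change Dirichlet integrals by a factor at most $4$. Let $\sigma=\{0\}\times[0,m\pi]$. For $1\leq j\leq m$, let $W_j$ be the component of $\{x\in\Omega:u(x)\neq0\}\setminus\sigma$ which contains the strip $(0,L+2)\times((j-1)\pi,j\pi)$. The signs of $u$ show that $W_j\neq W_{j+1}$.

There are no indices $a<b<c<d$ with $W_a=W_c\neq W_b=W_d$. Indeed, let $p_j=(0,(j-\frac12)\pi)$. Take an arc in $W_a$ from $p_a$ to $p_c$ which reaches both ends from the right of $\sigma$. With the segment $[p_a,p_c]$ it forms a Jordan curve disjoint from $W_b$. Now go from the $b$-th strip to the $d$-th by crossing $\sigma$ at $p_b$, following its left side closely, and crossing back at $p_d$. This path crosses the Jordan curve exactly once, so $W_b\neq W_d$.

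A word in $n$ letters with no equal neighbours and no pattern $abab$ has length at most $2n-1$. This elementary Davenport--Schinzel bound shows that there are at least $k+1$ distinct sets $W_j$. We select $k$ of them.

Let $\chi=\min\{1,2\dist((\xi,\eta),\sigma)\}$, extended by $1$ to $\Omega$. The $W_j$ are nodal domains of $\chi u$, so $\chi u{\bf 1}_{W_j}\in H^1_0(\Omega)$. Choose a function $g$, constant on each selected set and zero elsewhere, with $\max|g|=1$, such that $v=g\chi u$ is orthogonal to the first $k-1$ eigenfunctions. Let $q(v,\psi)=\int_\Omega(\nabla v\cdot\nabla\psi-\lambda v\psi)$. Testing the equation for $u$ with $g^2\chi^2u$, we find
\[
q(v,v)=\int_\Omega g^2u^2|\nabla\chi|^2\leq Cm .
\]
As in \eqref{eq:CS}, it follows that
\begin{equation}\label{eq:almost}
|q(v,\psi)|\leq C\sqrt m\,\|\nabla\psi\|_{L^2}\quad\text{for all }\psi\in H^1_0(\Omega).
\end{equation}
The values $g_j$ of $g$ on $W_j$ include $0$ and one of $\pm1$, so $|g_j-g_{j+1}|\geq1/m$ for some $j$. Let $\zeta\geq0$ be a standard bump function in the variables $(\xi,\eta)$, supported in the unit disc about $(L,j\pi)$, and let $\psi=\phi\zeta$. Then $\|\nabla\psi\|_{L^2}\leq C$. By the equation for $\phi$ and Stokes' theorem,
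\[
|q(v,\psi)|=\Big|\int g\,\phi^2\nabla U\cdot\nabla\zeta\Big|=\Big|\int g\,d\zeta\wedge dV\Big|=|g_j-g_{j+1}|\int\zeta(\xi,j\pi)e^\xi\,d\xi\geq\frac{e^L}{Cm}.
\]
For large $L$ this contradicts \eqref{eq:almost}.

\step2 we claim that $\sup_{\DD_{r_2}}|h|\leq C(k,r_1,r_2)\sup_{\DD_{r_1}}|h|$ whenever $0<r_1<r_2<1$.

Let $Z$ be the zero set of $h$. Step 1 and Bloch's theorem, applied to $\log h$ on discs free of zeros, give
\begin{equation}\label{eq:bloch}
|h'(w)/h(w)|\leq C_k/\dist(w,Z\cup\partial\DD).
\end{equation}
Let $n(t)$ be the number of zeros in $\DD_t$, and let $t<t'<1$. We average the argument principle over the circles of radii between $t$ and $(t+t')/2$. Since $\int_\DD\dist(\cdot,Z')^{-1}\leq C\sqrt n$ for any set $Z'$ of $n$ points, \eqref{eq:bloch} gives
\[
n(t)\leq\frac{C_k}{t'-t}\Big(\sqrt{n(t')}+\frac1{t'-t}\Big)\leq\frac{n(t')}8+\frac{C_k}{(t'-t)^2}.
\]
We iterate along radii increasing to $(1+t)/2$, halving the increment each time, and obtain $n(t)\leq C_k(1-t)^{-2}$. We can therefore choose a circle about $0$ of radius between $r_2$ and $(1+r_2)/2$, and a radial segment joining it to $\partial\DD_{r_1}$, both at distance at least $c(k,r_1,r_2)$ from $Z$. Integrating \eqref{eq:bloch} along them and using the maximum principle proves the claim.

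\smallskip
By Mori's theorem \cite{AIM}, $\omega$ and $\omega^{-1}$ are H\"older continuous on $\overline\DD$ with absolute constants. So $\DD_{2r_1}\subset\omega(\DD_{1/4})$ and $\omega(\DD_{1/2})\subset\DD_{r_2}$ for absolute $r_1>0$ and $r_2<1$. Since $h(0)$ is real, $\sup_{\DD_{r_1}}|h|\leq C\sup_{\DD_{2r_1}}|\operatorname{Re}h|$. The conclusion now follows from Step 2.
\end{proof}

\begin{pfn}{Theorem \ref{t:plane}}
By domain monotonicity, $\lambda_k(\Omega)d_\Omega(z)^2\leq\lambda_k(B_1)$. So Proposition \ref{p:doub} applies at every $z\in\Omega$ with $r(z)=\lambda_k(B_1)^{-1/2}d_\Omega(z)$. Let $M(z)=\sup_{B(z,r(z)/4)}|u|$. If $|z'-z|\leq r(z)/8$, then $B(z',r(z')/4)\subset B(z,r(z)/2)$, whence $M(z')\leq C_kM(z)$. Following $\gamma$ and then a segment, we reach any point of $B(y,d_\Omega(y)/2)$ from $x$ in at most $C_k(1+\int_\gamma ds/d_\Omega)$ such steps.
\end{pfn}

\end{document}
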